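\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fgt}{\widehat{\mathfrak{g}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Cas}{Cas}

\begin{document}

\begin{center}
{\Large\bf Affine vertex operator superalgebras\\[3pt] from quivers of fractional rank}
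\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\fg$ be $sl(n|m)$ or $osp(m|2n)$, with dual Coxeter number $h^\vee\ne0$.
In this paper, we construct the simple affine vertex operator superalgebra $L_{\fgt}(k,0)$ at fractional level from free fields,
by BRST reduction along a chain of classical groups whose ranks are not integers.
We first prove that the BRST cohomology is concentrated in degree zero and is a simple vertex operator superalgebra.
Then we obtain $L_{\fgt}(k,0)$ at boundary principal admissible level as such a cohomology, up to a Heisenberg factor in type $A$.
Furthermore, for $\fg=sl(n|m)$ we realize $L_{\fgt}(k,0)$ as a commutant at every level $k=\frac pu-h^\vee$ with $\gcd(p,u)=1$ and $p\ge h^\vee$ or $p<0$.
Finally, we extend the level-rank duality of $\widehat{sl}_n$ and $\widehat{sl}_\ell$ from positive integer levels to all admissible levels.
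\end{abstract}

\section{Introduction}

At positive integer level, the simple affine vertex operator algebras of classical type can be constructed from free fermions.
Frenkel proved in \cite{F82} that $\widehat{sl}_n$ at level $\ell$ and $\widehat{gl}_\ell$ at level $n$ form a dual pair in the Fock space of $n\ell$ charged fermions,
and Hasegawa treated the other classical types in \cite{Ha89}.
Affine vertex operator superalgebras at integer level were obtained as commutants in free field algebras by Linshaw and Song in \cite{LS21} (see also \cite{CLS22}).
At the admissible levels of Kac and Wakimoto \cite{KW88}, the representation theory is very similar:
$L_{\fgt}(k,0)$ is rational in the category $\mathcal O$ \cite{Ar16}, and its ordinary modules form a braided tensor category \cite{CHY18}.
But the level of a current which is quadratic in free fields is a trace form, so these constructions do not reach arbitrary denominators.
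In small rank there are realizations of another kind, which start from other simple vertex operator algebras \cite{BFST00,Ad19}.

The boundary admissible levels $k=\frac{h^\vee}{u}-h^\vee$ are the closest to free fields.
The character of $L_{\fgt}(k,0)$ is then an infinite product \cite{GK15,KW17}.
For basic classical Lie superalgebras, Gorelik and Kac proved complete reducibility in the category $\mathcal O$ at these levels in \cite{GK25}.
Li and Wang showed that there is only one irreducible ordinary module, or $u$ of them in type I \cite{LW26a},
and that the ordinary modules form a ribbon fusion supercategory \cite{LW26b}.
In all these works $L_{\fgt}(k,0)$ is given only as the quotient of the vacuum module by its maximal submodule.
It is natural to ask whether it can be built from free fields, and whether Frenkel's duality survives at fractional level.

In this paper, we answer both questions by letting the ranks be fractional together with the level.
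Let $\fg=sl(n|m)$ with $h^\vee=n-m>0$, and let $\kappa=h^\vee/u$ with $\gcd(h^\vee,u)=1$. Consider the chain
\[
GL_{\kappa}\ \text{---}\ GL_{2\kappa}\ \text{---}\ \cdots\ \text{---}\ GL_{(u-1)\kappa}\ \text{---}\ \C^{n|m},
\]
where the groups are understood in the sense of Deligne \cite{D07}.
We put a $\beta\gamma$-system on each edge, add Heisenberg fields to cancel the abelian anomalies, and take the relative BRST cohomology for the $u-1$ groups.
The complex consists of ordinary superspaces, spanned by diagrams, and its products are given by Wick's formula.
We prove that its cohomology is exactly $L_{\fgt}(\kappa-h^\vee,0)\otimes\cH$, where $\cH$ is the rank one Heisenberg algebra.
For example, $L_{\widehat{sl}_3}(-\frac32,0)$ comes from the group $GL_{3/2}$.
An alternating chain of orthogonal and symplectic groups gives $osp(m|2n)$ (Theorem \ref{thm:boundary}).

More generally, we attach superspaces $E$ and $F$ to the two ends of the chain.
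We obtain a simple vertex operator superalgebra $\W_u(E,F)$, strongly generated by two commuting sets of currents and by bifundamental fields of weight $u/2$ (Theorem \ref{thm:main}).
It plays the role of the fermionic Fock space at denominator $u$.
For $\fg=sl(n|m)$ and $k=\frac pu-h^\vee$ with $p\ge h^\vee$ or $p<0$,
we prove that $L_{\fgt}(k,0)\otimes\cH$ is the commutant of $\widehat{gl}_{|p-h^\vee|}$ in such an algebra (Corollary \ref{cor:all}).
For Lie algebras this gives a level-rank duality at every admissible level, with the same branching rules as at integer level (Theorem \ref{thm:lr}).
We do not treat the exceptional types or the levels with $0<p<h^\vee$, and we identify the commutant only in type $A$.

The proof does not use the representation theory of $L_{\fgt}(k,0)$.
We first filter the complex so that it becomes a symmetric algebra on open and closed strings,
and we show that these have no cohomology in positive degree.
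Since the ranks are not integers, the Deligne categories are semisimple and the complex is self-dual.
This gives the vanishing in negative degree and the simplicity at the same time.
The Sugawara construction then removes the closed strings from the list of generators.
The commutant is identified by applying Liouville's theorem to a Knizhnik--Zamolodchikov equation.

Several ingredients come from earlier work.
For integer ranks, such chains appear in the work of Kraft and Procesi \cite{KP79}, and the BRST construction is that of Beem et al.\ \cite{BLL15}.
In physics, the theory $D_u(SU(n))$ is described by such a chain when $u$ divides $n$ \cite{CDG13},
while for $u$ coprime to $n$ it is regarded as non-Lagrangian, and its vertex algebra was proposed to be $L_{\widehat{sl}_n}(\frac nu-n,0)$ in \cite{XYY16}.
Vertex algebras in Deligne categories were considered by Etingof \cite{E16} and developed by Zeng \cite{Z25}.
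The use of cyclic homology for BRST complexes of large rank follows Costello and Gaiotto \cite{CG18} (see also \cite{CPS23,GLSZ24}).

Here is the plan.
In Section~2, we recall Deligne categories and free field algebras.
In Section~3, we define $\W_u(E,F)$ and prove the vanishing theorem, the simplicity and the strong generation.
In Section~4, we obtain the realizations of $L_{\fgt}(k,0)$ and the level-rank duality.

\section{Preliminaries}

In this section, we recall classical groups of non-integral rank and describe the free field algebra attached to one edge of the chain.
Throughout, $\tr$ and $\dim$ are the categorical trace and dimension. For a superspace they are the supertrace and the superdimension.
Vertex operator superalgebras are $\frac12\Z_{\ge0}$-graded, with no relation imposed between weight and parity.

\subsection{Classical groups of non-integral rank}

Let $\epsilon\in\{0,1,-1\}$. An \emph{object of type $\epsilon$} in a rigid symmetric category is an object $X$,
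equipped with a nondegenerate symmetric form if $\epsilon=1$ and with a nondegenerate skew-symmetric form if $\epsilon=-1$.
Let $\cD(t,\epsilon)$ be the $\C$-linear Karoubian rigid symmetric category freely generated by an object of type $\epsilon$ and dimension $t$.
These are the categories $\mathrm{Rep}\,GL_t$, $\mathrm{Rep}\,O_t$ and $\mathrm{Rep}\,Sp_t$.
By construction, the invariants in a tensor product of copies of $X$ and $X^*$ have a basis given by the complete pairings of the factors,
where for $\epsilon=0$ each $X$ is paired with an $X^*$. A closed loop has the value $t$.

\begin{thm}[\cite{D07}]\label{thm:deligne}
If $t\notin\Z$, then $\cD(t,\epsilon)$ is a semisimple abelian category.
\end{thm}

\begin{rem}\label{rem:interp}
{\rm Diagrams of bounded size stay linearly independent when the objects are replaced by large purely even or purely odd spaces.
Hence an identity between diagrams, with coefficients polynomial in the dimensions, holds on the Zariski closure of any set of large integer dimensions for which it holds.
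It then holds for all objects of these dimensions, in particular for superspaces. We refer to this as \emph{interpolation}.}
\end{rem}

Let $X$ have type $\epsilon$ and dimension $t$.
If $\epsilon=0$, set $\fg(X)=X\otimes X^*$ and $(x,y)=\tr(xy)$.
If $\epsilon\ne0$, let $\fg(X)$ be the Lie algebra of skew endomorphisms of $X$ and set $(x,y)=\frac12\tr(xy)$.
In both cases, half of the Killing form is $(t-2\epsilon)(x,y)-\tr x\tr y$.
For $\fg=\fg(X)$ and $\kappa\ne0$, let $V[\fg,\kappa]$ be the universal affine vertex algebra of \emph{shifted level} $\kappa$, defined by
\[
J(x)(z)J(y)(w)\sim\frac{(\kappa-t+2\epsilon)(x,y)+\tr x\tr y}{(z-w)^2}+\frac{J([x,y])(w)}{z-w}.
\]
Its Sugawara conformal vector is $\frac1{2\kappa}\sum_aJ(x^a)_{(-1)}J(x_a)$, where $\sum_a x^a\otimes x_a$ is the tensor inverse to $(\cdot,\cdot)$.
We write $\Cas=\sum_ax^ax_a$.

If $X$ is a superspace, let $L[\fg,\kappa]$ be the simple quotient of $V[\fg,\kappa]$.
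Let $\cH$ be the Heisenberg algebra generated by a field $h$ with $h(z)h(w)\sim(z-w)^{-2}$.
In the usual normalization, with $h^\vee>0$, we have
\begin{equation}\label{eq:dict}
\begin{aligned}
L[gl(n|m),\kappa]&=L_{\widehat{sl(n|m)}}(k,0)\otimes\cH, & k+h^\vee&=\frac{\kappa h^\vee}{n-m},\\
L[osp(m|2n),\kappa]&=L_{\widehat{osp(m|2n)}}(k,0), & k+h^\vee&=\frac{\kappa h^\vee}{m-2n-2}.
\end{aligned}
\end{equation}
Here $X=\C^{n|m}$ has type $0$, $X=\C^{m|2n}$ has type $1$, and the denominators are assumed to be non-zero.

\subsection{Free field algebras}

For an object $M$ of type $-1$, let $\cS(M)$ be the $\beta\gamma$-system generated by $M$ in weight $\frac12$.
A Lie algebra preserving the form of $M$ acts on $\cS(M)$ by quadratic currents $\mu(x)$, whose level is the form $-\frac12\tr_M(xy)$.
For $\fg=\fg(X)$, consider the $bc$-system of $\fg$, with $b$ of weight $1$ and ghost number $-1$, and $c$ of weight $0$ and ghost number $1$.
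Let $\cE(\fg)$ be the subalgebra generated by $b$ and $\partial c$.

The algebras $\cS(M)$, $\cH$ and $\cE(\fg)$ make sense in Deligne categories \cite{Z25}.
Each is the symmetric algebra on its generators and their derivatives, which we call \emph{letters}.
The products are given by Wick's formula, and the axioms follow by interpolation.

In a vertex operator superalgebra whose weight zero space is $\C\vac$, we define
\begin{equation}\label{eq:form}
\langle a,a'\rangle\vac=\sum_{r\ge0}\frac1{r!}\big(L(1)^ra\big)_{(2\Delta-r-1)}a'
\end{equation}
for $a,a'$ of weight $\Delta$.
For a tensor product of the free field algebras above, this is the invariant bilinear form of \cite{FHL93} up to a phase.
It is perfect on each weight space, since the adjoint of a creation mode is a non-zero multiple of the corresponding annihilation mode.
By (\ref{eq:form}), we have $\langle a,a'\rangle=0$ whenever $a'$ lies in a proper ideal.
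Thus a vertex operator superalgebra on which this form is nondegenerate is simple.

Let $X,Y$ have types $\epsilon,-\epsilon$ and dimensions $t,s$. Set
\[
\cK(X,Y)=\begin{cases}\cS(X\otimes Y^*\oplus Y\otimes X^*)\otimes\cH&\text{if }\epsilon=0,\\ \cS(X\otimes Y)&\text{if }\epsilon\ne0.\end{cases}
\]
For $x\in\fg(X)$ and $y\in\fg(Y)$, set $J^+(x)=\mu(x)+\tr(x)h$ and $J^-(y)=\mu(y)-\tr(y)h$. The terms with $h$ are absent if $\epsilon\ne0$.

\begin{lem}\label{lem:edge}
Assume that $\kappa=t-s-2\epsilon\ne0$. Then $J^+$ and $J^-$ are commuting currents of shifted levels $\kappa$ and $-\kappa$,
and the conformal vector of $\cK(X,Y)$ is the sum $\omega^++\omega^-$ of their Sugawara vectors.
\end{lem}

\begin{proof}
The level of $\mu$ on $\fg(X)\oplus\fg(Y)$ is
\[
-s(x,x')-t(y,y')+\tr x\tr y'+\tr x'\tr y.
\]
The field $h$ adds $(\tr x-\tr y)(\tr x'-\tr y')$. Since $-s=\kappa-t+2\epsilon$ and $-t=-\kappa-s-2\epsilon$, the first assertion follows.

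For the second, we may assume $\epsilon\in\{0,1\}$ by exchanging $X$ and $Y$.
After multiplication by $\kappa$ the assertion is a polynomial identity in $t$ and $s$.
For $X=\C^n$ and $Y=\C^{0|\ell}$, it follows from the classical conformal embeddings of
$\widehat{sl}_n\oplus\widehat{sl}_\ell\oplus\widehat{gl}_1$ and $\widehat{so}_n\oplus\widehat{so}_\ell$ in free fermions \cite{F82,Ha89}.
Here we use that for $\epsilon=0$ the currents $J^+(1)$ and $J^-(1)$ span the same space as the fermion number current and $h$.
The general case follows by interpolation.
\end{proof}

\section{Simple vertex operator superalgebra $\W_u(E,F)$}

In this section, we first define the BRST complex of a chain and show that it is self-dual.
Then we prove that its cohomology vanishes in non-zero degree, and we find strong generators.

\subsection{The BRST complex}

Fix a positive integer $u$.
We take either $\epsilon_j=0$ for $0\le j\le u$ (\emph{type GL}) or $\epsilon_j=(-1)^{u-j}$ (\emph{type OSp}).
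Let $E$ and $F$ be finite-dimensional superspaces of types $\epsilon_u$ and $\epsilon_0$, possibly zero. Set
\begin{equation}\label{eq:ranks}
p=(\dim E-\epsilon_u)-(\dim F-\epsilon_0),\qquad\kappa=\frac pu,\qquad t_j=\dim F-\epsilon_0+\epsilon_j+j\kappa.
\end{equation}
\emph{We assume from now on that $p\ne0$ and $\gcd(p,u)=1$.}
Then $t_0=\dim F$, $t_u=\dim E$, and $t_j\notin\Z$ for $0<j<u$.

Let $\cD$ be the tensor product of the categories $\cD(t_j,\epsilon_j)$, $0<j<u$, with the category of superspaces.
It is semisimple by Theorem \ref{thm:deligne}.
For an object $Y$ of $\cD$, let $Y^{\mathrm{inv}}$ be its largest subobject which is a superspace.
Let $X_j$ be the generator of $\cD(t_j,\epsilon_j)$ for $0<j<u$, and set $X_0=F$, $X_u=E$ and $\fg_j=\fg(X_j)$.

By Lemma \ref{lem:edge}, the algebra $\cK_j=\cK(X_j,X_{j-1})$ contains $\fg_j$-currents $J_j^+$ of shifted level $\kappa$
and $\fg_{j-1}$-currents $J^-_{j-1}$ of shifted level $-\kappa$.
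We write its generators as matrices $\alpha_j\in X_j\otimes X_{j-1}^*$ and $\beta_j\in X_{j-1}\otimes X_j^*$, together with $h_j$.
In type OSp there is no $h_j$, and $\beta_j$ is a non-zero multiple of the transpose of $\alpha_j$.
Let $b_j,c_j$ be the ghosts of $\fg_j$, and let $J_j^{gh}$ be their adjoint currents. Define
\[
C=\Big(\bigotimes_{j=1}^u\cK_j\otimes\bigotimes_{j=1}^{u-1}\cE(\fg_j)\Big)^{\mathrm{inv}},\qquad
Q=\sum_{j=1}^{u-1}\big(c_j,\ J_j^++J_j^-+\tfrac12J_j^{gh}\big)_{(0)}.
\]
Thus $C$ is a vertex operator superalgebra in the usual sense, with finite-dimensional weight spaces and $C_0=\C\vac$.
Let $\omega$ be its conformal vector. The matrix products
\[
\psi^+=\alpha_u\cdots\alpha_2\alpha_1,\qquad\psi^-=\beta_1\beta_2\cdots\beta_u
\]
give elements of $C$ of weight $u/2$, labelled by $E\otimes F^*$ and $F\otimes E^*$.

\begin{lem}\label{lem:brst}
{\rm(i)} $Q$ is an odd derivation of $C$ of ghost number $1$, with $Q^2=0$ and $Q\omega=0$.\\
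{\rm(ii)} $J_u^+$, $J_0^-$ and $\psi^\pm$ are cocycles, and $\psi^\pm$ are killed by the positive modes of $J_u^+$ and $J_0^-$.\\
{\rm(iii)} $\omega-\omega_u^+-\omega_0^-$ is a coboundary.
\end{lem}

\begin{proof}
The level of $J_j^++J_j^-$ is minus the Killing form.
So (i) is the standard property of the relative BRST complex \cite{FGZ86} when the $X_j$ are vector spaces.
The pairs $(t_0,\kappa)$ of large even integers are Zariski dense in $\C^2$, hence (i) follows by interpolation.

The currents $J_u^+$ and $J_0^-$ commute with all the currents occurring in $Q$.
The elements $\psi^\pm$ have weight $\frac12$ in each factor $\cK_j$, so the positive modes of all the currents kill them.
They are invariant and contain no ghosts, which proves (ii).

For (iii), set $R_j=J_j^+-J_j^-$. We have $Qb_j=J_j^++J_j^-+J_j^{gh}$, and $QR_j$ is the sum of the adjoint action of $c_j$ on $R_j$ and the term $2\kappa\,\partial c_j$.
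In $Q(b_j,R_j)$ the two terms cubic in $b_j,c_j,R_j$ cancel, and we obtain the well-known identity (cf.\ \cite{KS90})
\[
Q(b_j,R_j)=(J_j^+,J_j^+)-(J_j^-,J_j^-)-2\kappa(b_j,\partial c_j)=2\kappa\big(\omega_j^++\omega_j^-+\omega_j^{gh}\big).
\]
Now sum over $0<j<u$ and use Lemma \ref{lem:edge}.
\end{proof}

\begin{defi}
{\rm Set $\W=\W_u(E,F)=H(C,Q)$, and let $\W^i$ be its part of ghost number $i$.}
\end{defi}

\begin{lem}\label{lem:dual}
The form {\rm(\ref{eq:form})} gives a perfect pairing between $\W^i_\Delta$ and $\W^{-i}_\Delta$ for every $i$ and every weight $\Delta$.
\end{lem}

\begin{proof}
Let $Y$ be a weight space of the free field algebra before taking invariants. The form is perfect on $Y$.
Since $\cD$ is semisimple, $Y=Y^{\mathrm{inv}}\oplus Y'$, where no simple summand of $Y'$ is a superspace.
The two summands are orthogonal, so the form is perfect on $Y^{\mathrm{inv}}=C_\Delta$.
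It pairs opposite ghost numbers.
The derivation $Q$ commutes with $L(1)$ and kills $C_0$, so (\ref{eq:form}) gives $\langle Qa,a'\rangle=\pm\langle a,Qa'\rangle$.
Hence the form is perfect on the cohomology.
\end{proof}

\subsection{Open and closed strings}

In this subsection we assume $u\ge2$. We define the \emph{degree} of a letter, independently of the number of derivatives, by
\[
\deg c_j=\deg h_j=0,\qquad\deg b_j=4,\qquad
\deg\alpha_j=\deg\beta_j=\begin{cases}1&\text{if }j\in\{1,u\},\\2&\text{if }1<j<u.\end{cases}
\]
We collect the derivatives of a generator $\phi$ in the series $\sum_k\partial^k\phi\,z^k/k!$, denoted again by $\phi$.
The series $c_j$ has no constant term. Set $c_0=c_u=0$, and let
\[
\mu_j=\alpha_j\beta_j-\beta_{j+1}\alpha_{j+1},\qquad\text{with the terms $\alpha_1\beta_1$ and $\beta_u\alpha_u$ omitted.}
\]

\begin{lem}\label{lem:d}
We have $Q=d+Q'$, where $d$ preserves the degree and $Q'$ lowers it.
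After rescaling the generators, $d$ is the derivation of the symmetric algebra given by
\begin{gather*}
dc_j=c_jc_j,\qquad d\alpha_j=c_j\alpha_j-\alpha_jc_{j-1},\qquad d\beta_j=c_{j-1}\beta_j-\beta_jc_j,\\
db_j=[c_j,b_j]+\mu_j,\qquad dh_j=\partial_z(\tr c_j-\tr c_{j-1}).
\end{gather*}
On $C$ it commutes with $\partial$ and with $\fg_0\oplus\fg_u$.
\end{lem}

\begin{proof}
The terms of $Q$ containing a zero mode of a ghost or of $h_j$ contribute zero on $C$.
Since $Q$ preserves the weight, each remaining normally ordered term contains both a creation mode and an annihilation mode.
Write $\phi$ for a letter $\alpha_j$ or $\beta_j$.
The terms with two annihilation modes make the replacements $\phi\phi\mapsto c$, $b\phi\mapsto\phi$, $bc\mapsto c$ and $bb\mapsto b$, and they lower the degree.
The terms with one annihilation mode form the classical BRST derivation.
Among them, $b\mapsto h$, $b_1\mapsto\alpha_1\beta_1$ and $b_{u-1}\mapsto\beta_u\alpha_u$ lower the degree, and the others are those listed.
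The last assertion holds because $\partial$ and $\fg_0\oplus\fg_u$ commute with $Q$ and preserve the degree.
\end{proof}

Every letter other than $\partial^kh_j$ has two matrix indices.
So a complete pairing of the indices belonging to $X_1,\dots,X_{u-1}$ is a disjoint union of connected pieces of two kinds.
An \emph{open string} is a matrix product of letters whose two free indices lie in $E$ or $F$.
A \emph{closed string} is the trace of a matrix product which does not meet $E$ or $F$.
Let $O$ be the span of the open strings, and let $Z$ be the span of the closed strings and the $\partial^kh_j$.
Since the pairings form a basis of the invariants, we have
\begin{equation}\label{eq:sym}
C=\Sym(O\oplus Z).
\end{equation}
By Lemma \ref{lem:d}, both $O$ and $Z$ are stable under $d$. Note that $\fg_0\oplus\fg_u$ acts trivially on $Z$.

Let $\Lambda$ be the preprojective algebra of type $A_{u-1}$.
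It is generated by the vertices $e_1,\dots,e_{u-1}$ and the arrows $\alpha_j=e_j\alpha_je_{j-1}$ and $\beta_j=e_{j-1}\beta_je_j$ for $1<j<u$, with the relations $\mu_j=0$.
The following facts are well known (cf.\ \cite{MOV06}).

\begin{lem}\label{lem:path}
{\rm(i)} The only paths with both ends in $\{1,u-1\}$ which can be non-zero in $\Lambda$ are $e_1$, $e_{u-1}$ and the two straight paths between $1$ and $u-1$.\\
{\rm(ii)} Every closed path of positive length lies in $[\Lambda,\Lambda]$.
\end{lem}

\begin{proof}
Set $\alpha=\sum\alpha_j$ and $\beta=\sum\beta_j$. The relations say that $\alpha\beta=\beta\alpha$, so every path equals some $\alpha^r\beta^se_j=\beta^s\alpha^re_j$.
Then (i) follows from $\beta e_1=\alpha e_{u-1}=0$.
For $r>0$, modulo commutators we have $\alpha^r\beta^re_j\equiv\beta^r\alpha^re_{j-r}=\alpha^r\beta^re_{j-r}$, where $e_i=0$ for $i\le0$. Iteration gives (ii).
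\end{proof}

\begin{prop}\label{prop:strings}
For $i>0$ we have $H^i(O,d)=H^i(Z,d)=0$.
The space $H^0(O,d)$ is spanned by the entries of $\alpha_u\beta_u$, $\beta_1\alpha_1$, $\psi^+$, $\psi^-$ and their derivatives.
\end{prop}

\begin{proof}
We first consider type GL. Let $d'$ be the part of $d$ obtained by omitting $b_j\mapsto\mu_j$ and $dh_j$.
The \emph{skeleton} of a string is the word, or cyclic word, that remains after deleting the letters $c$ and all derivatives. It is preserved by $d'$.

Let $A=\C[z]$ and $\bar A=zA$.
The derivatives of a letter of the skeleton form a basis of the graded dual of $A$, and the letters $\partial^{k+1}c_j$ form a basis of the graded dual of $\bar A$.
By Lemma \ref{lem:d}, $d'$ is dual to the alternating sum of the multiplications of two neighbouring factors, at least one of which is $\bar A$.
There are three cases.

(a) For an open skeleton $w$, we get the dual of the iterated normalized bar complex which computes $A\otimes^L_A\cdots\otimes^L_AA=A$.
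The dual of the multiplication map gives the total derivatives. Hence the cohomology is spanned by the entries of $\partial^kw$, $k\ge0$.

(b) For a non-empty cyclic skeleton $w$, the bar complex is closed into a circle, and it computes the Hochschild homology $HH_\bullet(A)=A\oplus A\,dz$ \cite[\S3.2]{Lo98}.
Our complex is the space of coinvariants of its dual under the finite group of rotations fixing $w$.
Hence the cohomology is spanned by $\partial^k\tr(w)$ and $\partial^k\tr(\partial c\cdot w)$.
Up to sign, these cocycles evaluate the $k$-th derivative at $0$ on $A$ and on $A\,dz$ respectively.

(c) For the empty cyclic skeleton at the vertex $j$, we get the dual of Connes' complex of $\bar A$.
The reduced cyclic homology of $\C[z]$ is concentrated in degree zero \cite[\S3.2]{Lo98}.
Hence the cohomology is spanned by the $\tr\partial^{k+1}c_j$.

Now filter by the number of letters $b$, each of which has ghost number $-1$.
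By (a), $H^i(O,d)=0$ for $i>0$, and $H^0(O,d)$ is spanned by the entries of $\partial^k(\phi\,w\,\phi')$,
where $\phi,\phi'$ belong to the two outer edges and $w$ is a path with both ends in $\{1,u-1\}$.
A letter without derivatives is killed by $d'$, so
\[
d(\phi\,w_1b_jw_2\,\phi')=\pm\phi\,w_1\mu_jw_2\,\phi'.
\]
Thus the class of $\partial^k(\phi\,w\,\phi')$ depends only on the image of $w$ in $\Lambda$, and Lemma \ref{lem:path}(i) gives the stated spanning set.

By (b) and (c), $H^i(Z,d)=0$ for $i>1$, and $H^1(Z,d)$ is spanned by the cocycles $\partial^k\tr(\partial c\cdot w)$, where $w$ is a closed path.
If $w$ has length zero, this cocycle is the differential of a linear combination of the $\partial^kh_j$.
In general, for an arrow $\phi$ and paths $w',w''$ we have
\[
d\tr(\partial\phi\cdot w')=\tr(\partial c\cdot\phi w')-\tr(\partial c\cdot w'\phi),\qquad
d\tr(\partial c\cdot b_jw'')=-\tr(\partial c\cdot\mu_jw'').
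\]
So the class depends only on the image of $w$ in $\Lambda/[\Lambda,\Lambda]$. By Lemma \ref{lem:path}(ii), we get $H^1(Z,d)=0$.

In type OSp, a string may be read in either direction.
Thus $O$ and $Z$ are the coinvariants of the complexes just considered, without the $h_j$, under the involution which reverses a string and transposes its letters.
This involution commutes with $d$, since $b_j$, $c_j$ and $\mu_j$ are skew.
Taking coinvariants is exact, and $\tr\partial^{k+1}c_j$ becomes zero. Hence the same conclusions hold.
\end{proof}

\subsection{Simplicity and strong generators}

\begin{thm}\label{thm:main}
The cohomology $\W=\W_u(E,F)$ is concentrated in ghost number zero.
It is a simple vertex operator superalgebra with conformal vector $\omega_u^++\omega_0^-$, and the form {\rm(\ref{eq:form})} is nondegenerate on it.
It is strongly generated by the $\fg(E)$-currents $J_u^+$ of shifted level $\kappa$, the $\fg(F)$-currents $J_0^-$ of shifted level $-\kappa$, and the fields $\psi^\pm$ of weight $u/2$.
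\end{thm}

\begin{proof}
For $u=1$ we have $\W=\cK_1$, and in type GL we have $\kappa h_1=J_1^+(1)+J_0^-(1)$. So the theorem follows from Lemma \ref{lem:edge}.

Let $u\ge2$. By (\ref{eq:sym}), $H(C,d)=\Sym(H(O,d)\oplus H(Z,d))$. By Proposition \ref{prop:strings}, this vanishes in positive ghost number, and
\[
H^0(C,d)=\Sym\big(H^0(O,d)\oplus H^0(Z,d)\big).
\]
The filtration by degree is finite on each weight space, so $\W^i=0$ for $i>0$.
By Lemma \ref{lem:dual}, $\W^i=0$ for $i<0$ and the form is nondegenerate. Hence $\W$ is simple.
Its conformal vector is given by Lemma \ref{lem:brst}(iii).

It remains to prove the strong generation. Let $\W_+$ be the part of positive weight.
Let $N$ be the quotient of $\W_+$ by the span of the stated generators and of all $\partial a$ and $a_{(-1)}a'$ with $a,a'\in\W_+$.
It is a module for $\fg_0\oplus\fg_u$, and we have to show that $N=0$.

Since $H^1(C,d)=0$, every homogeneous $d$-cocycle $s$ of ghost number zero is the term of highest degree of a $Q$-cocycle $\tilde s$.
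Moreover, $\mathrm{gr}\,\W$ is a quotient of $H^0(C,d)$ as a $\fg_0\oplus\fg_u$-module.
For the spanning set of $H^0(O,d)$ in Proposition \ref{prop:strings}, we take as lifts multiples of $J_u^+$, $J_0^-$, $\psi^\pm$ and their derivatives.
The space $H^0(Z,d)$ is spanned by cocycles which are either linear in the $h_j$ or free of them.
If $s_1,\dots,s_r$ are cocycles of these kinds, then $(\tilde s_1)_{(-1)}\cdots(\tilde s_r)_{(-1)}\vac$ has highest term $s_1\cdots s_r$.
Indeed, the $(-1)$-mode of a linear element is a multiplication operator, and every Wick contraction not involving the $h_j$ lowers the degree.

Therefore $\mathrm{gr}\,N$ is a quotient of $H^0(Z,d)$, and $\fg_0\oplus\fg_u$ acts trivially on it.
So the Casimir operators $\Cas_0$ and $\Cas_u$ are nilpotent on each weight space of $N$.
On the other hand, $J_{(-r)}v$ is zero in $N$ for every current $J$, every $r>0$ and every $v\in\W$.
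By the Sugawara formula, $L(0)$ acts on $N$ as $\frac1{2\kappa}(\Cas_u-\Cas_0)$.
Since all weights of $N$ are positive, we obtain $N=0$.
\end{proof}

\section{Realization of $L_{\fgt}(k,0)$}

In this section, we first treat the boundary admissible levels.
Then we pass to the other levels in type $A$ and prove the level-rank duality.

\subsection{Boundary admissible levels}

\begin{thm}\label{thm:boundary}
{\rm(i)} Let $\fg=sl(n|m)$ with $n>m$, and let $\gcd(u,n-m)=1$. Then in type GL,
\[
\W_u(\C^{n|m},0)\cong L_{\fgt}\Big(\frac{h^\vee}u-h^\vee,0\Big)\otimes\cH.
\]
{\rm(ii)} Let $\fg=osp(m|2n)$ with $m-2n\ne2$, and let $u$ be odd with $\gcd(u,m-2n-2)=1$. Then in type OSp,
\[
\W_u(\C^{m|2n},0)\cong L_{\fgt}\Big(\frac{h^\vee}u-h^\vee,0\Big).
\]
{\rm(iii)} Let $\fg=osp(m|2n)$, and let $u$ be even with $\gcd(u,m-2n)=1$.
Then in type OSp, $\W_u(\C^{m|2n},0)\cong L_{\fgt}(k,0)$ with $k+h^\vee=\frac{m-2n}{m-2n-2}\cdot\frac{h^\vee}u$.
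\end{thm}

\begin{proof}
For $F=0$, the fields $J_0^-$ and $\psi^\pm$ are absent.
By Theorem \ref{thm:main}, $\W_u(E,0)$ is a simple quotient of $V[\fg(E),\kappa]$, so it equals $L[\fg(E),\kappa]$.
By (\ref{eq:ranks}), $p$ is $n-m$, $m-2n-2$ and $m-2n$ in the three cases. Now apply (\ref{eq:dict}).
\end{proof}

\subsection{Commutants}

From now on we work in type GL. Let $F=\C^{0|\ell}$ with $\ell\ge1$, and assume that $p=\dim E+\ell>0$.
Set $\fg=gl(E)$ and $\fa=\fg(F)=gl_\ell$.
The supertrace of $F$ is minus the usual trace.
So, with respect to the usual trace form, which we now use, $\fa$ acts on $\W$ at the positive shifted level $\kappa$.
The Casimir operator of $\fa$ is positive on every non-trivial irreducible rational $GL_\ell$-module.
Let $\fg_-$ and $\fa_-$ be the spans of the negative modes of the currents,
and let $K\subset\W$ be the commutant of the $\fa$-currents. It is a vertex operator superalgebra with conformal vector $\omega_u^+$.

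\begin{lem}\label{lem:proj}
$K$ is simple. There is a $\fgt$-linear projection $\pi:\W\to K$ which vanishes on $\fa\W+\fa_-\W$.
\end{lem}

\begin{proof}
Let $L^{\fa}(0)$ be the Sugawara operator of $\fa$. It preserves the weight spaces of $\W$, which are rational $GL_\ell$-modules.
Applying positive modes of $\fa$ to an eigenvector of $L^\fa(0)$, we reach a non-zero vector killed by all of them.
On this vector $L^\fa(0)$ acts as $\Cas/2\kappa$. Hence all eigenvalues of $L^\fa(0)$ are real and non-negative.

It follows that the generalized eigenspace for the eigenvalue $0$ is killed by the positive modes of $\fa$.
Then $\Cas$ is locally nilpotent on it, so it is also killed by $\fa$. Thus it equals $K$.
Let $\W'$ be the sum of the other generalized eigenspaces. It is $\fgt$-stable and contains $\fa\W+\fa_-\W$, and we let $\pi$ be the projection along $\W'$.
The modes of elements of $K$ preserve $\W'$, so $\langle K,\W'\rangle=0$ by (\ref{eq:form}).
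Hence the form is nondegenerate on $K$, and $K$ is simple.
\end{proof}

\begin{thm}\label{thm:coset}
The commutant $K$ is generated by the $\fg$-currents, and $K\cong L[gl(E),\kappa]$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:proj}, it suffices to prove the first assertion.
Suppose that it fails. Then for some $\Delta>0$ there is a non-zero linear function on $K_\Delta$ which vanishes on $(\fg_-K)_\Delta$.
Extend it by zero to the other weights and compose with $\pi$.
We obtain $0\ne\xi\in\W^*$ which vanishes on $\vac$, $\fg_-\W$, $\fa_-\W$ and $\fa\W$.

The commutator of a current mode with a mode of $\psi^\pm$ is a mode of $\psi^\pm$.
In a monomial in the modes of the generators, we can therefore move the negative current modes to the left and the other current modes to the right,
without changing the number of modes of $\psi^\pm$.
By Theorem \ref{thm:main}, $\xi$ is non-zero on some product of $r$ modes of $\psi^\pm$ applied to $\vac$. Take $r$ minimal.
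Then $\xi$ vanishes on every monomial in current modes and fewer than $r$ modes of $\psi^\pm$, applied to $\vac$.
The identity of $\fa$ acts on $\psi^\pm$ by $\mp1$, so $r=2a$ with $a\ge1$, and
\[
f(z_1,\dots,z_{2a})=\xi\big(\psi^+(z_1)\cdots\psi^+(z_a)\psi^-(z_{a+1})\cdots\psi^-(z_{2a})\vac\big)
\]
involves equally many fields of the two kinds.

The singular terms in the operator product of two of the fields $\psi^\pm$ have weight less than $u$, and the identity of $\fa$ acts on them by an even integer.
By strong generation, they lie in the subalgebra generated by the currents.
By the minimality of $r$, the fields in $f$ therefore supercommute. Hence $f$ is a non-zero polynomial.
It takes values in $T_E\otimes T_\ell$, where $T_E=(E^*)^{\otimes a}\otimes E^{\otimes a}$
and $T_\ell$ is the space of $GL_\ell$-invariants in $(\C^\ell)^{\otimes a}\otimes(\C^{\ell*})^{\otimes a}$.

The conformal vector is the Sugawara vector, the fields $\psi^\pm$ are primary, and $\xi$ kills $\fg_-\W+\fa_-\W$.
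So $f$ satisfies the Knizhnik--Zamolodchikov equations
\[
\kappa\,\partial_{z_i}f=\sum_{j\ne i}\frac{\Omega^\fg_{ij}+\Omega^\fa_{ij}}{z_i-z_j}f,
\]
where $\Omega_{ij}$ is the Casimir tensor acting on the factors $i$ and $j$.
Choose a point $z$ with distinct coordinates such that $f(z)\ne0$ and the numbers $s_{ij}=z_j-z_i$, $i\le a<j$, are distinct.
Set $f(s)=f(z_1+s,\dots,z_a+s,z_{a+1},\dots,z_{2a})$. Then
\[
f'=(A^\fg+A^\fa)f,\qquad\text{where}\quad A^\fg=\frac1\kappa\sum_{i\le a<j}\frac{\Omega^\fg_{ij}}{s-s_{ij}},\quad
A^\fa=\frac1\kappa\sum_{i\le a<j}\frac{\Omega^\fa_{ij}}{s-s_{ij}}.
\]
Let $\chi(s)\in T_E^*$ be a multivalued solution of $\chi'=-\chi A^\fg$ such that $\varphi=(\chi\otimes1)f$ is non-zero at $s=0$.
Then $\varphi'=A^\fa\varphi$.

We claim that every branch of $\varphi$ is holomorphic at each $s_{ij}$.
For $i\le a<j$, the operator $-\Omega_{ij}$ is the contraction of the two factors followed by the insertion of the identity.
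So the eigenvalues of $\Omega^\fg_{ij}$ lie in $\{0,-\dim E\}$, and $\Omega_{ij}^\fa$ is diagonalizable with eigenvalues in $\{0,-\ell\}$.
Since $f$ is a polynomial, along a ray towards $s_{ij}$ we have
\[
\varphi=O\big(|s-s_{ij}|^{\min(0,\dim E)/\kappa-\varepsilon}\big)\qquad\text{for every }\varepsilon>0.
\]
On the other hand, by the local theory of regular singular points, the solutions of $\varphi'=A^\fa\varphi$ with exponent $0$ at $s_{ij}$ are holomorphic,
and every other solution grows like $|s-s_{ij}|^{-\ell/\kappa}$.
Since $p>0$, we have $\min(0,\dim E)>-\ell$, and the claim follows.

Hence $\varphi$ is an entire function. Its growth exponents at infinity are the eigenvalues of $\frac1\kappa\sum_{i\le a<j}\Omega^\fa_{ij}$.
On the invariants $T_\ell$ this operator is $-\Cas/\kappa$, where $\Cas$ acts on $(\C^\ell)^{\otimes a}$.
Since $a\ge1$, its eigenvalues are negative. So $\varphi$ tends to zero at infinity, and $\varphi=0$ by Liouville's theorem, a contradiction.
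\end{proof}

\begin{cor}\label{cor:all}
Let $n>m\ge0$ and $h^\vee=n-m$. Let $k=\frac pu-h^\vee$ with $\gcd(p,u)=1$, and assume that $p\ge h^\vee$ or $p<0$. Set $\ell=|p-h^\vee|$.
Then $L_{\widehat{sl(n|m)}}(k,0)\otimes\cH$ is the commutant of $\widehat{gl}_\ell$ in $\W_u(E,\C^{0|\ell})$,
where $E=\C^{n|m}$ if $p>0$ and $E=\C^{m|n}$ if $p<0$.
\end{cor}

\begin{proof}
In both cases $\dim E+\ell=|p|$. Apply Theorem \ref{thm:coset} and (\ref{eq:dict}) if $\ell>0$, and Theorem \ref{thm:boundary}(i) if $\ell=0$.
\end{proof}

\subsection{Level-rank duality}

Let $g=(g_0,g_u)$ lie in the product of the diagonal tori of $GL(F)$ and $GL(E)$. Set
\[
\sch\W(q)=\tr_{\W}\big(g\,q^{L(0)}\big),\qquad D(q)=\prod_{r\ge1}\sdet_{\fg_0\oplus\fg_u}\big(1-q^r\mathrm{Ad}\,g\big).
\]

\begin{prop}\label{prop:char}
In type GL, for any $E$ and $F$ as in Section~3, we have
\[
D(q)\,\sch\W_u(E,F)(q)=D(q^u)\,\sch\W_1(E,F)(q^u).
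\]
\end{prop}

\begin{proof}
We may assume $u\ge2$. Since $Q$ is odd, $\sch\W=\sch C$.
The basis of diagrams does not depend on the $t_j$.
So each coefficient of $\sch C$ is obtained by integrating $\exp\sum_{r\ge1}\frac1rI_r$ over $g_1,\dots,g_{u-1}$ in large unitary groups.
Here, with $x_j=\tr g_j$ and $\bar x_j=\tr g_j^{-1}$,
\[
I_1=\frac{uq}{1-q}+\frac{q^{1/2}}{1-q}\sum_{j=1}^u(x_j\bar x_{j-1}+x_{j-1}\bar x_j)-\frac{2q}{1-q}\sum_{j=1}^{u-1}x_j\bar x_j
\]
is the supercharacter of the letters, and $I_r$ is obtained by replacing $q,g_j$ with $q^r,g_j^r$.
In large rank, the moments of the $\tr g_j^r$ are those of independent complex Gaussian variables of variance $r$ \cite{DS94}.

Let $P$ be the tridiagonal matrix of size $u-1$ with $1+q$ on the diagonal and $-q^{1/2}$ beside it. Then
\[
\det P=\frac{1-q^u}{1-q},\qquad(P^{-1})_{11}=\frac{1-q^{u-1}}{1-q^u},\qquad(P^{-1})_{1,u-1}=\frac{q^{u/2-1}(1-q)}{1-q^u}.
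\]
Apart from the constant term of $I_1$, the integral for $r=1$ is Gaussian with matrix $P/(1-q)$. It equals $\frac{(1-q)^u}{1-q^u}e^{I_1'}$, where
\[
I_1'=\Big(\frac q{1-q}-\frac{q^u}{1-q^u}\Big)(x_0\bar x_0+x_u\bar x_u)+\frac{q^{u/2}}{1-q^u}(x_0\bar x_u+x_u\bar x_0).
\]
The other values of $r$ are treated in the same way, and the constant terms contribute $\prod_r(1-q^r)^{-u}$. Hence
\[
\sch\W=\prod_{r\ge1}(1-q^{ur})^{-1}\exp\sum_{r\ge1}\frac1rI_r',
\]
which is the stated formula.
\end{proof}

For $F=0$, Theorem \ref{thm:boundary} and Proposition \ref{prop:char} recover the product formula of \cite{GK15,KW17} for the vacuum module of $\widehat{sl(n|m)}$.
We now take $E=\C^n$ and $F=\C^{0|\ell}$.
Then $\W_1(E,F)$ is the tensor product of $\cH$ with the Fock space of $n\ell$ charged fermions.
Let $L[gl_n,\kappa;\lambda]$ denote the irreducible $V[gl_n,\kappa]$-module whose top space has highest weight $\lambda$.

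\begin{thm}\label{thm:lr}
Let $n,\ell\ge1$, $p=n+\ell$ and $\gcd(p,u)=1$.
Then $L[gl_n,\frac pu]\otimes L[gl_\ell,\frac pu]$ is conformally embedded in the simple vertex operator superalgebra $\W_u(\C^n,\C^{0|\ell})$,
and each factor is the commutant of the other. Moreover,
\[
\W_u(\C^n,\C^{0|\ell})\cong\bigoplus_{\lambda,\nu}m_{\lambda\nu}\,L[gl_n,\tfrac pu;\lambda]\otimes L[gl_\ell,\tfrac pu;\nu],
\]
where the multiplicities $m_{\lambda\nu}$ do not depend on $u$.
\end{thm}

\begin{proof}
The embedding is conformal by Theorem \ref{thm:main}.
The proofs of Lemma \ref{lem:proj} and Theorem \ref{thm:coset} apply also with the roles of $gl_n$ and $gl_\ell$ exchanged.
Hence both current subalgebras are simple, and each is the commutant of the other.
The levels $\frac pu-n$ and $\frac pu-\ell$ are admissible, so $\W_u$ is completely reducible by \cite{Ar16} (see also \cite{CHY18}).

Define $m_{\lambda\nu}$ by the case $u=1$.
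If $m_{\lambda\nu}\ne0$, then $\lambda$ and $\nu$ are integrable weights of levels $\ell$ and $n$.
For such $\lambda$, the Kac--Wakimoto character formula \cite{KW88} reads
\[
\prod_{r\ge1}{\det}_{gl_n}(1-q^r\mathrm{Ad}\,g)\cdot\mathrm{ch}\,L[gl_n,\tfrac pu;\lambda]
=\sum_{\gamma}\chi_{\lambda+p\gamma}(g)\,q^{u(\lambda+p\gamma,\,\lambda+p\gamma+2\rho)/2p},
\]
where $\gamma$ runs over the root lattice and $\chi$ is given by Weyl's character formula.
The right side is obtained from the case $u=1$ by the substitution $q\mapsto q^u$. The same holds for $gl_\ell$.
The parity of a vector of $\W_u$ is determined by the action of $-1\in GL_\ell$, so the supercharacter determines the character.
Now Proposition \ref{prop:char} and the linear independence of irreducible characters give the decomposition.
\end{proof}

\end{document}
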